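\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ov}{\overline}
\newcommand{\un}{\underline}
\newcommand{\tod}{\stackrel{d}{\longrightarrow}}
\newcommand{\tn}[1]{\mathopen{|\mkern-1.5mu|\mkern-1.5mu|}#1\mathclose{|\mkern-1.5mu|\mkern-1.5mu|}}
\DeclareMathOperator{\re}{Re}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\numberwithin{equation}{section}

\title{A short proof of the normal approximation theorem for the stochastic heat equation with L\'evy noise}
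\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
C.~Chong and T.~Delerue [\textit{Stoch.\ Partial Differ.\ Equ.\ Anal.\ Comput.}\ \textbf{8} (2020) 362--401] showed that a Lindeberg condition on the jump measures is necessary and sufficient for the normal approximation of the stochastic heat equation with multiplicative L\'evy noise. We give a short proof of their theorem, under the same hypotheses and in the same topology. Sufficiency follows from an Euler scheme whose error is bounded uniformly in the noise. Necessity follows from a small-time expansion of one Fourier coefficient of the solution. We need neither a tightness criterion for the solutions nor a martingale problem.
\end{abstract}

\section{Introduction}

The Lindeberg--Feller theorem tells us when a sum of many small independent terms is close to a normal variable with the same variance: the share of the variance that comes from large values has to vanish. It is natural to ask whether the same criterion decides when a system driven by many small impulses can be modeled with \emph{Gaussian} white noise.

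A basic example is the stochastic heat equation
\begin{equation}\label{eq:SHE}
\partial_t u^\eps(t,x)=\partial_{xx}u^\eps(t,x)+f(u^\eps(t,x))\frac{\dot L^\eps(t,x)}{\sigma(\eps)},\qquad (t,x)\in[0,T]\times[0,\pi],
\end{equation}
with zero initial and boundary values. Here $f$ is Lipschitz, and $\dot L^\eps$ is a centered pure-jump L\'evy white noise with jump measure $Q^\eps$ and variance $\sigma^2(\eps)$. In this setting, Lindeberg's condition reads
\begin{equation}\label{eq:Lind}
\Lambda_\eps(\kappa):=\frac{1}{\sigma^2(\eps)}\int_{|z|>\kappa\sigma(\eps)}z^2\,Q^\eps(\dd z)\longrightarrow0\quad\text{as }\eps\to0,\quad\text{for every }\kappa>0.
\end{equation}

For L\'evy processes, the normal approximation was characterized by Asmussen and Rosi\'nski \cite{AR} and by Cohen and Rosi\'nski \cite{CR}. For parabolic equations with additive noise, Walsh \cite[Theorem~7.10]{Walsh} obtained it under a stronger condition of Lyapunov type. Chong and Delerue \cite{CD} settled the question for \eqref{eq:SHE}: if $f(0)\neq0$, then $u^\eps$ converges in law to the solution with Gaussian noise precisely when \eqref{eq:Lind} holds. They establish tightness by the factorization method and the Aldous criterion, pass to the limit in a family of martingale problems on a Skorokhod representation, and then reconstruct a white noise from the limit. Their converse rests on limit theorems for stochastic integrals and quadratic variations. Delerue \cite{Delerue} treats the wave equation by the same strategy. We are not aware of another proof of the theorem of \cite{CD}.

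We give a shorter argument for each implication. For \emph{sufficiency}, we use that all the normalized noises, and the Gaussian one, satisfy the same It\^o isometry. An error bound for a numerical scheme that relies only on this isometry and on Doob's inequality is therefore uniform in the noise. We choose a scheme that is a continuous function of finitely many real L\'evy processes, which reduces the problem to the classical finite-dimensional case. For \emph{necessity}, we use that $f(u^\eps)$ is close to the constant $f(0)$ at small times, again uniformly in the noise. The first Fourier coefficient of $u^\eps$ is then close to a L\'evy process, and \eqref{eq:Lind} can be read off from its characteristic function.

Several ingredients come from earlier work. The closest in method is the invariance principle of Joseph \cite{Joseph}, who sums the noise of a discrete heat equation over space--time blocks in order to compare it with white noise. He assumes more than two moments and treats tightness separately. Our scheme is a spectral exponential Euler scheme; see \cite{JK,ACQ} for such methods, \cite{Gyongy} for error analysis through discretized Green's functions, and \cite{CCK} for simulation with L\'evy noise. The weighted norms are of the kind used in \cite{FK}. The maximal inequality of Lemma~\ref{lem:max} is taken from the proof of Theorem~2.5 in \cite{CDH}, and the same computation appears in \cite{CD}; we include its proof. The interchange of limits is the standard one of \cite[Theorem~3.2]{Bill}, and the use of $\cos w-1+w^2/2\geq0$ goes back to Feller's converse to Lindeberg's theorem \cite[Section~XV.6]{Feller}. What we add is a noise-independent error bound in the full topology of the theorem, together with the small-time argument for the converse.

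Section~\ref{sec:prel} fixes the setting and lists the standard facts that we use. Section~\ref{sec:main} states the theorem and deduces it from three results, which are proved in Section~\ref{sec:details}.

\section{Results}

\subsection{Preliminaries}\label{sec:prel}

Fix $T>0$, a function $f\colon\R\to\R$ with Lipschitz constant $\ell$, and a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t)_{t\leq T},\mathbb P)$ with the usual conditions. For $\eps>0$, let $Q^\eps$ be a L\'evy measure on $\R$ such that
\begin{equation}\label{eq:var}
0<\sigma^2(\eps)=\int_\R z^2\,Q^\eps(\dd z)<\infty.
\end{equation}
Let $\mu^\eps$ be an $(\mathcal F_t)$-Poisson random measure on $[0,T]\times[0,\pi]\times\R$ with intensity $\nu^\eps=\dd t\,\dd x\,Q^\eps(\dd z)$. The L\'evy noise and its normalization are
\[
L^\eps(\dd t,\dd x)=\int_\R z\,(\mu^\eps-\nu^\eps)(\dd t,\dd x,\dd z),\qquad Z^\eps=L^\eps/\sigma(\eps).
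\]
We include the Gaussian case by writing $Z^0=W$ for a Gaussian space--time white noise, which may be defined on a filtered space of its own.

For every $\eps\geq0$ and every predictable $h\in L^2(\Omega\times[0,T]\times[0,\pi])$, the integral of $h$ against $Z^\eps$ is a c\`adl\`ag martingale, continuous if $\eps=0$, and it satisfies the \emph{isometry}
\begin{equation}\label{eq:iso}
\E\Bigg[\bigg(\int_0^t\!\!\int_0^\pi h(s,y)\,Z^\eps(\dd s,\dd y)\bigg)^2\Bigg]=\int_0^t\!\!\int_0^\pi\E[h(s,y)^2]\,\dd y\,\dd s.
\end{equation}
For bounded measurable $g\colon[0,\pi]\to\R$, the L\'evy--Khintchine formula gives
\begin{equation}\label{eq:LK}
\E\bigg[\exp\bigg(\ii\int_0^t\!\!\int_0^\pi g(y)\,Z^\eps(\dd s,\dd y)\bigg)\bigg]=\exp\bigg(t\int_0^\pi\psi_\eps(g(y))\,\dd y\bigg),
\end{equation}
where
\[
\psi_0(\xi)=-\frac{\xi^2}{2},\qquad
\psi_\eps(\xi)=\int_\R\Big(e^{\ii\xi z/\sigma(\eps)}-1-\frac{\ii\xi z}{\sigma(\eps)}\Big)\,Q^\eps(\dd z)\quad\text{for }\eps>0.
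\]
By \eqref{eq:var}, we have $|\psi_\eps(\xi)|\leq\xi^2/2$ for all $\eps\geq0$.

The functions $\phi_k(x)=\sqrt{2/\pi}\sin(kx)$, $k\geq1$, are bounded by $1$ and form an orthonormal basis of $L^2([0,\pi])$. The Dirichlet heat kernel and its truncations are
\[
G_t(x,y)=\sum_{k=1}^\infty e^{-k^2t}\phi_k(x)\phi_k(y),\qquad
G^n_t(x,y)=\sum_{k=1}^n e^{-k^2t}\phi_k(x)\phi_k(y).
\]
For $\eps\geq0$, the \emph{mild solution} $u^\eps$ is the predictable random field with $\sup_{t,x}\E[u^\eps(t,x)^2]<\infty$ that satisfies, almost surely for each $(t,x)$,
\begin{equation}\label{eq:mild}
u^\eps(t,x)=\int_0^t\!\!\int_0^\pi G_{t-s}(x,y)f(u^\eps(s,y))\,Z^\eps(\dd s,\dd y).
\end{equation}
It exists and is unique up to modification; see \cite[Theorem~3.2]{Walsh} and \cite[Theorem~3.1]{Chong}.

For $r>1/2$, let $H_{-r}=H_{-r}([0,\pi])$ be the completion of $L^2([0,\pi])$ in the norm given by
\[
\|w\|_{-r}^2=\sum_{k=1}^\infty(1+k^2)^{-r}\langle w,\phi_k\rangle^2.
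\]
The process $t\mapsto u^\eps(t,\cdot)$ has a c\`adl\`ag modification $\ov u^\eps$ in $H_{-r}$, which is continuous if $\eps=0$; see \cite[Theorem~2.5]{CDH}, \cite[Corollary~3.4]{Walsh}, or the comment after Lemma~\ref{lem:max}. The stochastic Fubini theorem \cite[Theorem~2.6]{Walsh} allows us to interchange $\dd x$ and $Z^\eps(\dd s,\dd y)$ for predictable integrands that are square-integrable in all variables. Since $\int_0^T\!\int_0^\pi\!\int_0^\pi G_t(x,y)^2\,\dd x\,\dd y\,\dd t\leq\sum_kk^{-2}$, it applies to \eqref{eq:mild} and yields
\begin{equation}\label{eq:modes}
\langle\ov u^\eps_t,\phi_k\rangle=\int_0^t\!\!\int_0^\pi e^{-k^2(t-s)}\phi_k(y)f(u^\eps(s,y))\,Z^\eps(\dd s,\dd y).
\end{equation}
We always read an integral of this form as $e^{-k^2t}$ times a c\`adl\`ag martingale. Both sides of \eqref{eq:modes} are then c\`adl\`ag, so almost surely the identity holds for all $t$ at once.

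The only functional limit theorem that we use is the following classical result of Skorokhod; see \cite[Corollary~VII.3.6]{JS} or \cite[Theorem~15.17]{Kall}.
\begin{itemize}
\item[(S)] If the characteristic exponents of a sequence of $\R^m$-valued L\'evy processes converge pointwise to that of a Brownian motion, then the processes converge in law to this Brownian motion in the Skorokhod space $D([0,T],\R^m)$.
\end{itemize}

\subsection{Main result}\label{sec:main}

Following \cite{CD}, we regard $(u^\eps,\ov u^\eps)$ as a random element of
\[
\Omega^*=L^2([0,T]\times[0,\pi])\times D([0,T],H_{-r}).
\]
The metric $\tau$ on $\Omega^*$ is the sum of the $L^2$-distance and the Skorokhod distance. Recall that the latter is at most the uniform distance. The next statement is Theorem~2.1 of \cite{CD}.

\begin{Theorem}\label{thm:main}
Let $f$ be Lipschitz with $f(0)\neq0$, and let \eqref{eq:var} hold for all $\eps>0$. Then
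\begin{equation}\label{eq:goal}
(u^\eps,\ov u^\eps)\tod(u^0,\ov u^0)\quad\text{in }(\Omega^*,\tau)\quad\text{as }\eps\to0
\end{equation}
for every $r>1/2$ if and only if \eqref{eq:Lind} holds.
\end{Theorem}

\begin{Remark}
The assumption $f(0)\neq0$ enters only in the converse. Without it, all solutions vanish identically.
\end{Remark}

\begin{Remark}
The proof gives slightly more. By Theorem~\ref{thm:nec}, convergence in law of either one of the two components in \eqref{eq:goal} already implies \eqref{eq:Lind}, and hence their joint convergence.
\end{Remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $r>1/2$. We first define the Euler scheme as a deterministic map. For $n\in\N$, put
\[
m=n^4,\qquad t_i=iT/m,\qquad x_j=j\pi/m,\qquad 0\leq i,j\leq m.
\]
Write $\un t=t_i$ for $t\in(t_i,t_{i+1}]$ and $\un x=x_j$ for $x\in(x_j,x_{j+1}]$, with $\un0=0$. Given a path $b=(b_0,\dots,b_{m-1})\in D([0,T],\R^m)$, define $U_b$ on $[0,T]\times[0,\pi]$ by
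\begin{equation}\label{eq:scheme}
U_b(t,x)=\sum_{i\colon t_i<t}\ \sum_{j=0}^{m-1}G^n_{t-t_i}(x,x_j)\,f(U_b(t_i,x_j))\,\big(b_j(t\wedge t_{i+1})-b_j(t_i)\big).
\end{equation}
This is an explicit recursion: $U_b(0,\cdot)=0$, and the right-hand side involves $U_b$ only at grid times before $t$. The path $t\mapsto U_b(t,\cdot)$ is c\`adl\`ag with values in the span of $\phi_1,\dots,\phi_n$. We can therefore define $\Phi_n\colon D([0,T],\R^m)\to\Omega^*$ by
\[
\Phi_n(b)=\Big((t,x)\mapsto U_b(\un t,\un x),\ \ t\mapsto U_b(t,\cdot)\Big).
\]
We apply this map, which does not depend on $\eps$, to the c\`adl\`ag L\'evy process $B^{\eps,n}$ with components
\[
B^{\eps,n}_j(t)=Z^\eps\big((0,t]\times(x_j,x_{j+1}]\big),\qquad 0\leq j<m.
\]

In Theorem~\ref{thm:approx} we prove, without using \eqref{eq:Lind}, that
\[
\rho_n:=\sup_{\eps\geq0}\E\Big[\tau\big((u^\eps,\ov u^\eps),\Phi_n(B^{\eps,n})\big)\Big]\longrightarrow0\quad\text{as }n\to\infty.
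\]
In Proposition~\ref{prop:fixed} we prove that \eqref{eq:Lind} implies $\Phi_n(B^{\eps,n})\tod\Phi_n(B^{0,n})$ as $\eps\to0$, for each $n$. Now assume \eqref{eq:Lind}, and let $F\colon\Omega^*\to\R$ be bounded and $1$-Lipschitz. Then
\[
\big|\E[F(u^\eps,\ov u^\eps)]-\E[F(u^0,\ov u^0)]\big|\leq2\rho_n+\big|\E[F(\Phi_n(B^{\eps,n}))]-\E[F(\Phi_n(B^{0,n}))]\big|.
\]
Letting first $\eps\to0$ and then $n\to\infty$, we see that the left-hand side tends to $0$. By the portmanteau theorem, this is \eqref{eq:goal}.

The converse is contained in Theorem~\ref{thm:nec}.
\end{proof}

\section{Details of the proof}\label{sec:details}

Throughout this section, $C$ stands for finite constants that depend only on $T$, $f$ and $r$. In particular, they never depend on $\eps$, $n$, $k$ or $(t,x)$.

\subsection{Uniform approximation}

For a deterministic kernel $K(t,x;s,y)$ and a predictable field $h$, write
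\[
(K\star h)(t,x)=\int_0^t\!\!\int_0^\pi K(t,x;s,y)h(s,y)\,Z^\eps(\dd s,\dd y).
\]
Given $\lambda\geq0$, we measure fields and kernels by
\[
\tn{h}^2=\sup_{t,x}e^{-2\lambda t}\,\E[h(t,x)^2],\qquad
[K]^2=\sup_{t,x}\int_0^t\!\!\int_0^\pi e^{-2\lambda(t-s)}K(t,x;s,y)^2\,\dd y\,\dd s.
\]
The isometry \eqref{eq:iso} shows that, for every $\eps\geq0$,
\begin{equation}\label{eq:young}
\tn{K\star h}\leq[K]\,\tn{h}.
\end{equation}
We identify $G$ with the kernel $G_{t-s}(x,y)$, and likewise $G^n$. By Parseval's identity,
\begin{equation}\label{eq:pars}
\int_0^\pi G_t(x,y)^2\,\dd y\leq\sum_{k=1}^\infty e^{-2k^2t},\qquad\text{so that}\qquad[G]^2\leq\sum_{k=1}^\infty\frac1{2(k^2+\lambda)}.
\end{equation}
From now on, we fix $\lambda$ so large that $\ell\,[G]\leq1/2$.

\begin{Lemma}\label{lem:mom}
For all $\eps\geq0$ and $(t,x)\in[0,T]\times[0,\pi]$,
\[
\E[f(u^\eps(t,x))^2]\leq C\qquad\text{and}\qquad\E[u^\eps(t,x)^2]\leq C\sqrt t.
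\]
\end{Lemma}

\begin{proof}
Since $u^\eps=G\star f(u^\eps)$, inequality \eqref{eq:young} gives
\[
\tn{f(u^\eps)}\leq|f(0)|+\ell\,\tn{u^\eps}\leq|f(0)|+\tfrac12\tn{f(u^\eps)}.
\]
These norms are finite, so $\tn{f(u^\eps)}\leq2|f(0)|$, which proves the first bound. Together with \eqref{eq:iso} and \eqref{eq:pars}, it yields
\[
\E[u^\eps(t,x)^2]\leq C\sum_{k=1}^\infty\min(t,k^{-2})\leq C\int_0^\infty\min(t,w^{-2})\,\dd w=2C\sqrt t.\qedhere
\]
\end{proof}

\begin{Lemma}\label{lem:max}
For all $\eps\geq0$, $k\geq1$ and predictable $h\in L^2(\Omega\times[0,T]\times[0,\pi])$,
\[
\E\Bigg[\sup_{t\leq T}\bigg(\int_0^t\!\!\int_0^\pi e^{-k^2(t-s)}h(s,y)\,Z^\eps(\dd s,\dd y)\bigg)^2\Bigg]\leq16\int_0^T\!\!\int_0^\pi\E[h(s,y)^2]\,\dd y\,\dd s.
\]
\end{Lemma}

\begin{proof}
Let $M_t=\int_0^t\int_0^\pi h\,\dd Z^\eps$. After integration by parts, the integral on the left becomes $M_t-\int_0^tk^2e^{-k^2(t-s)}M_s\,\dd s$, whose absolute value is at most $2\sup_{s\leq T}|M_s|$. Now apply Doob's inequality and \eqref{eq:iso}.
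\end{proof}

The two lemmas also account for the existence of $\ov u^\eps$. Since $\sum_k(1+k^2)^{-r}<\infty$, they show that the Fourier series whose coefficients are the right-hand sides of \eqref{eq:modes} converges almost surely in $H_{-r}$, uniformly in $t$.

We now come to the error bound for the scheme.

\begin{Theorem}\label{thm:approx}
There is an integer $n_0$, depending only on $T$ and $f$, such that for all $n\geq n_0$ and all $\eps\geq0$,
\[
\E\Big[\tau\big((u^\eps,\ov u^\eps),\Phi_n(B^{\eps,n})\big)^2\Big]\leq C\big(n^{-1}+n^{1-2r}\big).
\]
\end{Theorem}

\begin{proof}
Fix $\eps$ and $n$. Write $U$ for $U_b$ with $b=B^{\eps,n}$, and put $V(t,x)=U(\un t,\un x)$. Thus $V$ and $U$ are the two components of $\Phi_n(B^{\eps,n})$. The increment of $B^{\eps,n}$ over $(t_i,t_{i+1}]$ is square-integrable and independent of $\mathcal F_{t_i}$. By induction on $i$, each $U(t_i,x_j)$ is therefore $\mathcal F_{t_i}$-measurable and square-integrable. Hence $V$ is predictable and $\tn V<\infty$.

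\smallskip
\emph{First component.} Evaluated at $(\un t,\un x)$, equation \eqref{eq:scheme} says that
\[
V=K_n\star f(V),\qquad\text{where}\quad K_n(t,x;s,y)=G^n_{\un t-\un s}(\un x,\un y)\,\ind_{\{s\leq\un t\}}.
\]
We compare $K_n$ with $G$. As in \eqref{eq:pars}, we have $[G-G^n]^2\leq\sum_{k>n}k^{-2}\leq1/n$. On $[0,T]\times[0,\pi]^2$, the function $G^n$ is bounded by $n$, and its first partial derivatives are bounded by $n^3$. So $|G^n_{t-s}(x,y)-K_n(t,x;s,y)|$ is at most $Cn^3/m$ for $s\leq\un t$. It is at most $n$ on the remaining interval $\un t<s\leq t$, whose length is at most $T/m$. Since $m=n^4$,
\[
[G-K_n]^2\leq C\bigg(\frac1n+\frac{n^6}{m^2}+\frac{n^2}{m}\bigg)\leq\frac Cn.
\]
In particular, we can choose $n_0$ such that $\ell\,[K_n]\leq3/4$ for $n\geq n_0$. For such $n$, we apply \eqref{eq:young} and Lemma~\ref{lem:mom} to the identity
\[
u^\eps-V=(G-K_n)\star f(u^\eps)+K_n\star\big(f(u^\eps)-f(V)\big)
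\]
and find $\tn{u^\eps-V}\leq Cn^{-1/2}+\frac34\tn{u^\eps-V}$. The last term is finite and can be absorbed, so
\begin{equation}\label{eq:field}
\sup_{t,x}\E\big[(u^\eps(t,x)-V(t,x))^2\big]\leq C/n.
\end{equation}
Integration over $(t,x)$ gives the required bound for the $L^2$-distance.

\smallskip
\emph{Second component.} Let $\phi_{k,n}(s,y)=\ind_{\{k\leq n\}}e^{-k^2(s-\un s)}\phi_k(\un y)$. We take the $k$th Fourier coefficient in \eqref{eq:scheme} and subtract it from \eqref{eq:modes}. Almost surely, for all $t$,
\[
\langle\ov u^\eps_t-U(t,\cdot),\phi_k\rangle=\int_0^t\!\!\int_0^\pi e^{-k^2(t-s)}h_k(s,y)\,Z^\eps(\dd s,\dd y),
\]
where
\[
h_k=\phi_kf(u^\eps)-\phi_{k,n}f(V)=(\phi_k-\phi_{k,n})f(u^\eps)+\phi_{k,n}\big(f(u^\eps)-f(V)\big).
\]
For $k\leq n$, we have $|\phi_{k,n}|\leq1$ and $|\phi_k-\phi_{k,n}|\leq Ck^2/m\leq C/n^2$. Lemma~\ref{lem:mom} and \eqref{eq:field} then give $\E[h_k(s,y)^2]\leq C/n$. For $k>n$, we have $h_k=\phi_kf(u^\eps)$, so $\E[h_k(s,y)^2]\leq C$. Applying Lemma~\ref{lem:max} to each coefficient, we obtain
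\[
\E\Big[\sup_{t\leq T}\|\ov u^\eps_t-U(t,\cdot)\|_{-r}^2\Big]\leq\frac Cn\sum_{k\leq n}k^{-2r}+C\sum_{k>n}k^{-2r}\leq C\big(n^{-1}+n^{1-2r}\big).
\]
This bounds the uniform distance, and hence the Skorokhod distance.
\end{proof}

\subsection{Convergence of the approximations}

Condition \eqref{eq:Lind} enters both halves of the proof through the following estimates, which are those of the classical Lindeberg--Feller theorem. Put $\gamma(0)=0$ and
\[
\gamma(a)=\inf_{|w|\geq a}\frac{\cos w-1+w^2/2}{w^2},\qquad a>0.
\]
The quotient is continuous and strictly positive for $w\neq0$, and it tends to $1/2$ as $|w|\to\infty$. So $\gamma$ is nondecreasing, and $0<\gamma(a)\leq1/2$ for $a>0$.

\begin{Lemma}\label{lem:LF}
For all $\eps>0$, $\kappa>0$ and $\xi\in\R$,
\[
\gamma(\kappa|\xi|)\,\xi^2\Lambda_\eps(\kappa)\leq\re\big(\psi_\eps(\xi)-\psi_0(\xi)\big)\leq|\psi_\eps(\xi)-\psi_0(\xi)|\leq\kappa|\xi|^3+\xi^2\Lambda_\eps(\kappa).
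\]
\end{Lemma}

\begin{proof}
Let $R(w)=e^{\ii w}-1-\ii w+w^2/2$. By \eqref{eq:var},
\[
\psi_\eps(\xi)-\psi_0(\xi)=\int_\R R\big(\xi z/\sigma(\eps)\big)\,Q^\eps(\dd z).
\]
On $\{|z|\leq\kappa\sigma(\eps)\}$, use $\re R(w)\geq0$ and $|R(w)|\leq|w|^3$. On the complement, use $\re R(w)\geq\gamma(|w|)w^2$ and $|R(w)|\leq w^2$.
\end{proof}

\begin{Proposition}\label{prop:fixed}
For every $n$, the map $\Phi_n$ is Borel measurable, and it is continuous at every continuous path. If \eqref{eq:Lind} holds, then $\Phi_n(B^{\eps,n})\tod\Phi_n(B^{0,n})$ in $\Omega^*$ as $\eps\to0$.
\end{Proposition}

\begin{proof}
By induction on $i$, the grid values $U_b(t_i,x_j)$ are continuous functions of $b(t_0),\dots,b(t_m)$. By \eqref{eq:scheme}, $U_b(t,\cdot)$ is then a continuous function of these vectors and of $b(t)$. This gives measurability, because the Borel $\sigma$-field of a Skorokhod space is generated by the evaluation maps.

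Suppose that $b^l\to b$ in $D([0,T],\R^m)$ and that $b$ is continuous. Then $b^l\to b$ uniformly, so the grid values converge, and \eqref{eq:scheme} shows that $U_{b^l}\to U_b$ uniformly on $[0,T]\times[0,\pi]$. Hence $\Phi_n(b^l)\to\Phi_n(b)$.

Under \eqref{eq:Lind}, we let $\eps\to0$ and then $\kappa\to0$ in Lemma~\ref{lem:LF} to see that $\psi_\eps\to\psi_0$ pointwise. By \eqref{eq:LK}, the characteristic exponent of $B^{\eps,n}$ is $(\xi_0,\dots,\xi_{m-1})\mapsto\frac\pi m\sum_j\psi_\eps(\xi_j)$. So by (S), $B^{\eps,n}$ converges in law to the Brownian motion $B^{0,n}$ along every sequence $\eps\to0$. The continuous mapping theorem finishes the proof.
\end{proof}

\subsection{Necessity of the Lindeberg condition}

\begin{Theorem}\label{thm:nec}
Let $f(0)\neq0$. Suppose that, as $\eps\to0$, either $u^\eps\tod u^0$ in $L^2([0,T]\times[0,\pi])$, or $\ov u^\eps\tod\ov u^0$ in $D([0,T],H_{-r})$ for some $r>1/2$. Then \eqref{eq:Lind} holds.
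\end{Theorem}

\begin{proof}
Put $g=f(0)\phi_1$. For $\eps\geq0$, we compare
\[
X^\eps_t=\langle\ov u^\eps_t,\phi_1\rangle\qquad\text{and}\qquad Y^\eps_t=\int_0^t\!\!\int_0^\pi g(y)\,Z^\eps(\dd s,\dd y).
\]
By \eqref{eq:modes}, the difference $X^\eps_t-Y^\eps_t$ is the integral of $\phi_1(y)\big(e^{-(t-s)}f(u^\eps(s,y))-f(0)\big)$ against $Z^\eps$ over $[0,t]\times[0,\pi]$. This integrand is at most $\ell|u^\eps(s,y)|+|f(0)|t$ in absolute value. So \eqref{eq:iso} and Lemma~\ref{lem:mom} give
\[
\E[(X^\eps_t-Y^\eps_t)^2]\leq Ct^{3/2}\qquad\text{and}\qquad\E[(X^\eps_t+Y^\eps_t)^2]\leq Ct.
\]
Since $|\cos a-\cos b|=2|\sin\frac{a-b}2\sin\frac{a+b}2|\leq\frac12|a-b|\,|a+b|$, the Cauchy--Schwarz inequality yields
\[
\big|\E[\cos X^\eps_t]-\E[\cos Y^\eps_t]\big|\leq Ct^{5/4}.
\]
By \eqref{eq:LK}, we have $\E[\cos Y^\eps_t]=\re e^{t\Psi_\eps}$ with $\Psi_\eps=\int_0^\pi\psi_\eps(g(y))\,\dd y$. Moreover, $|\Psi_\eps|\leq f(0)^2/2$, so that $|e^{t\Psi_\eps}-1-t\Psi_\eps|\leq Ct^2$. We arrive at the expansion
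\begin{equation}\label{eq:expansion}
\big|\E[\cos X^\eps_t]-1-t\re\Psi_\eps\big|\leq Ct^{5/4}\qquad\text{for all }\eps\geq0\text{ and }t\in[0,T].
\end{equation}

Now fix $\kappa>0$. The lower bound in Lemma~\ref{lem:LF} gives, for $\eps>0$,
\[
\re(\Psi_\eps-\Psi_0)\geq c_\kappa\Lambda_\eps(\kappa),\qquad\text{where}\quad c_\kappa=\int_0^\pi\gamma(\kappa|g(y)|)\,g(y)^2\,\dd y,
\]
and $c_\kappa>0$ because $f(0)\neq0$. We subtract the expansions \eqref{eq:expansion} for $\eps$ and for $0$, and integrate over $t\in[0,\delta]$ with $0<\delta\leq T$:
\begin{equation}\label{eq:last}
\frac{c_\kappa\delta^2}{2}\,\Lambda_\eps(\kappa)\leq\E\bigg[\int_0^\delta\cos X^\eps_t\,\dd t\bigg]-\E\bigg[\int_0^\delta\cos X^0_t\,\dd t\bigg]+C\delta^{9/4}.
\end{equation}
The bounded functional $w\mapsto\int_0^\delta\cos\langle w(t),\phi_1\rangle\,\dd t$ is Lipschitz on $L^2([0,T]\times[0,\pi])$. It is also continuous on $D([0,T],H_{-r})$, since Skorokhod convergence implies convergence at all but countably many times. By Fubini's theorem, it has the same expectation at $u^\eps$ as at $\ov u^\eps$. Under either hypothesis, the difference of the expectations in \eqref{eq:last} therefore tends to $0$ as $\eps\to0$. Hence
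\[
\limsup_{\eps\to0}\Lambda_\eps(\kappa)\leq Cc_\kappa^{-1}\delta^{1/4},
\]
and \eqref{eq:Lind} follows by letting $\delta\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACQ}
R.~Anton, D.~Cohen and L.~Quer-Sardanyons.
A fully discrete approximation of the one-dimensional stochastic heat equation.
\textit{IMA J.\ Numer.\ Anal.}\ \textbf{40} (2020) 247--284.

\bibitem{AR}
S.~Asmussen and J.~Rosi\'nski.
Approximations of small jumps of L\'evy processes with a view towards simulation.
\textit{J.\ Appl.\ Probab.}\ \textbf{38} (2001) 482--493.

\bibitem{Bill}
P.~Billingsley.
\textit{Convergence of Probability Measures}, 2nd edition. Wiley, New York, 1999.

\bibitem{CCK}
B.~Chen, C.~Chong and C.~Kl\"uppelberg.
Simulation of stochastic Volterra equations driven by space--time L\'evy noise.
In \textit{The Fascination of Probability, Statistics and their Applications}, 209--229. Springer, Cham, 2016.

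\bibitem{Chong}
C.~Chong.
L\'evy-driven Volterra equations in space and time.
\textit{J.\ Theoret.\ Probab.}\ \textbf{30} (2017) 1014--1058.

\bibitem{CDH}
C.~Chong, R.~C.~Dalang and T.~Humeau.
Path properties of the solution to the stochastic heat equation with L\'evy noise.
\textit{Stoch.\ Partial Differ.\ Equ.\ Anal.\ Comput.}\ \textbf{7} (2019) 123--168. arXiv:1711.07532.

\bibitem{CD}
C.~Chong and T.~Delerue.
Normal approximation of the solution to the stochastic heat equation with L\'evy noise.
\textit{Stoch.\ Partial Differ.\ Equ.\ Anal.\ Comput.}\ \textbf{8} (2020) 362--401. arXiv:1812.00644.

\bibitem{CR}
S.~Cohen and J.~Rosi\'nski.
Gaussian approximation of multivariate L\'evy processes with applications to simulation of tempered stable processes.
\textit{Bernoulli} \textbf{13} (2007) 195--210.

\bibitem{Delerue}
T.~Delerue.
Normal approximation of the solution to the stochastic wave equation with L\'evy noise.
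arXiv:1911.01811, 2019.

\bibitem{Feller}
W.~Feller.
\textit{An Introduction to Probability Theory and Its Applications, Vol.~II}, 2nd edition. Wiley, New York, 1971.

\bibitem{FK}
M.~Foondun and D.~Khoshnevisan.
Intermittence and nonlinear parabolic stochastic partial differential equations.
\textit{Electron.\ J.\ Probab.}\ \textbf{14} (2009) 548--568.

\bibitem{Gyongy}
I.~Gy\"ongy.
Lattice approximations for stochastic quasi-linear parabolic partial differential equations driven by space-time white noise II.
\textit{Potential Anal.}\ \textbf{11} (1999) 1--37.

\bibitem{JS}
J.~Jacod and A.~N.~Shiryaev.
\textit{Limit Theorems for Stochastic Processes}, 2nd edition. Springer, Berlin, 2003.

\bibitem{JK}
A.~Jentzen and P.~E.~Kloeden.
Overcoming the order barrier in the numerical approximation of stochastic partial differential equations with additive space--time noise.
\textit{Proc.\ R.\ Soc.\ A} \textbf{465} (2009) 649--667.

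\bibitem{Joseph}
M.~Joseph.
An invariance principle for the stochastic heat equation.
\textit{Stoch.\ Partial Differ.\ Equ.\ Anal.\ Comput.}\ \textbf{6} (2018) 690--745. arXiv:1706.05564.

\bibitem{Kall}
O.~Kallenberg.
\textit{Foundations of Modern Probability}, 2nd edition. Springer, New York, 2002.

\bibitem{Walsh}
J.~B.~Walsh.
An introduction to stochastic partial differential equations.
In \textit{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIV -- 1984}, Lecture Notes in Math.\ 1180, 265--439. Springer, Berlin, 1986.

\end{thebibliography}

\end{document}
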